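\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\real}{\mathbb R}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\sG}{\mathscr G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the rainbow hitting time theorem\\ for the random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ uniformly random points in the unit $d$-dimensional cube, $d\ge2$, and insert the edges between them from shortest to longest, in an $\ell_p$ norm with $1<p\le\infty$. Give each edge a random colour out of $\lceil Kn\rceil$, and call a subgraph rainbow if it repeats no colour. Bal, Bennett, P\'erez-Gim\'enez and Pra\l{}at proved that, for large enough $K=K(d)$, a.a.s.\ a rainbow Hamilton cycle appears exactly when the minimum degree reaches $2$, and (for even $n$) a rainbow perfect matching appears exactly when it reaches $1$. In this note we give a short proof of their theorem. The Brunn--Minkowski inequality yields a partition of the graph into cliques, a coupling replaces the colours by the deletion of a few edges at each vertex, and an Euler tour of the cliques produces the cycle. The only result on random geometric graphs that we assume is Penrose's theorem on $k$-connectivity.
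\end{abstract}

\section{Introduction}\label{s:intro}

Fix an integer $d\ge2$ and $1<p\le\infty$, and measure all distances in $\real^d$ with the $\ell_p$ norm $\|\cdot\|$. Let $\bX=(X_1,\ldots,X_n)$ consist of independent uniform points of $[0,1]^d$. The \emph{random geometric graph} $\sG(\bX;r)$ has these points as its vertices, two of them being adjacent when their distance is at most $r$. The model goes back to Gilbert~\cite{Gil61}, and the standard reference is~\cite{Pen03}.

Keeping $\bX$ fixed and letting $r$ grow, we obtain a process in which the edges arrive in order of length. Let $\widehat r_k$ be the least $r$ for which $\sG(\bX;r)$ has minimum degree at least $k$, and let $\theta$ be the volume of the unit $\ell_p$-ball. The following result describes the process at time $\widehat r_k$. As usual, a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\begin{thm}[Penrose~\cite{Pen99}; see {\cite[Theorems~8.4 and~13.17]{Pen03}}]\label{thm:penrose}
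For every fixed $k\ge1$, the graph $\sG(\bX;\widehat r_k)$ is a.a.s.\ $k$-connected, and $\theta n\,\widehat r_k^{\,d}/\log n\to 2^{d-1}/d$ in probability.
\end{thm}

Penrose asked whether $\sG(\bX;\widehat r_2)$ is a.a.s.\ Hamiltonian. D\'\i az, Mitsche and P\'erez~\cite{DMP07} located the sharp threshold in the plane. The question was then answered positively by Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW11} and by M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW11}, the second paper covering perfect matchings as well.

Now assign to the pairs of points independent uniform colours $\bZ=(Z_{ij})_{i<j}$ from a set of size $q$, independently of $\bX$, and write $\sG(\bX;\bZ;r)$ for the resulting edge-coloured graph. A subgraph is \emph{rainbow} if no two of its edges have the same colour. Let $\widehat r_{\rm RHC}$ and $\widehat r_{\rm RPM}$ be the least radii at which $\sG(\bX;\bZ;r)$ contains a rainbow Hamilton cycle and a rainbow perfect matching, respectively (or $\infty$ if there is none).

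In the binomial random graph, rainbow Hamilton cycles were studied by Cooper and Frieze~\cite{CF02}, Frieze and Loh~\cite{FL14}, and Ferber and Krivelevich~\cite{FK16}, among others. In the geometric model they were first treated by Bal, Bennett, P\'erez-Gim\'enez and Pra\l{}at~\cite{BBPP17}. Our purpose is to give a simpler proof of their main result.

\begin{thm}[\cite{BBPP17}]\label{thm:main}
For every $d\ge2$ there is a constant $K=K(d)$ such that the following holds for every fixed $1<p\le\infty$. If $q=\lceil Kn\rceil$, then
\[
\lim_{n\to\infty}\pr\big(\widehat r_{\rm RHC}=\widehat r_2\big)=1
\qquad\text{and}\qquad
\lim_{\substack{n\to\infty\\ n\text{ even}}}\pr\big(\widehat r_{\rm RPM}=\widehat r_1\big)=1 .
\]
\end{thm}

The proof in~\cite{BBPP17} adapts a structural lemma of~\cite{MPW11} on the poorly connected regions of the cube. It needs three more geometric lemmas to count these regions, to separate them and to find routes around them, and it then exposes the colours in four stages. Frieze and P\'erez-Gim\'enez~\cite{FP20} showed that $(1+o(1))n$ colours suffice for the Hamilton cycle. They use the same geometric lemmas, together with rotations and a recursive repair procedure. We do not recover their bound on the number of colours.

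Our proof uses none of these lemmas, nor the uncoloured results of~\cite{BBKMW11,MPW11}. Besides Theorem~\ref{thm:penrose}, which all the proofs just mentioned also use, it quotes only classical facts, chiefly the Brunn--Minkowski inequality and Ore's theorem. There are three simplifications. First, one volume estimate shows that the poorly connected regions, which we call islands, are small, few and far apart. Second, a parity correction makes routes around the islands unnecessary. Third, one coupling disposes of the colours, after which the construction is deterministic.

Several ingredients are borrowed. Tessellating the cube and walking around a tree of dense cells comes from~\cite{DMP07,BBKMW11,MPW11}. From~\cite{BBPP17} we take the logarithmic threshold for dense cells, and the observation that the edges needed at the islands are too few to repeat a colour. The parity correction is the one in Christofides' algorithm~\cite{Chr76}. The coupling is McDiarmid's~\cite{McD81}, in the rainbow form found by Ferber and Krivelevich~\cite{FK16}; see also~\cite{KLS23,AHPT26}. Hamiltonicity of $\sG(\bX;r)$ after deleting a small proportion of the edges at each vertex was proved by Espuny D\'\i az, Lichev and Wesolek~\cite{ELW24}, for $r$ a large constant factor above the threshold.

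Section~\ref{sec:tess} partitions the graph into cliques, Section~\ref{sec:rainbow} deals with the colours, and Section~\ref{sec:connect} completes the proof. Section~\ref{sec:p1} concerns $p=1$, and Section~\ref{sec:open} lists some open questions.

\section{Tessellation and islands}\label{sec:tess}

The aim of this section is Lemma~\ref{lem:partition}. Throughout, $n$ is large and the constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $d$. They can be taken independent of $p$ because $\|x\|_\infty\le\|x\|\le d\|x\|_\infty$ and $2^d/d!\le\theta\le2^d$. Define $\rho$ by
\[
\theta n\rho^d=0.9\,\frac{2^{d-1}}{d}\log n .
\]
By Theorem~\ref{thm:penrose}, $\widehat r_k/\rho\to(10/9)^{1/d}$ in probability. Hence a.a.s.\ both $r=\widehat r_1$ and $r=\widehat r_2$ satisfy
\begin{equation}\label{eq:range}
\Big(1+\frac1{10d}\Big)\rho\le r\le\frac43\,\rho .
\end{equation}

Cut $[0,1]^d$ into a grid of closed cubes of side $b=1/\lceil 2d/\rho\rceil$, called \emph{boxes}, so that $\rho/(3d)\le b\le\rho/(2d)$. Each box has $d$ integer coordinates giving its position in the grid, and two boxes are \emph{neighbours} if they share a facet. Cut each box into closed cubes of side $s=b/(10d)$, called \emph{cells}. Almost surely every point of $\bX$ lies in exactly one cell.

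\begin{defn}
Two cells are \emph{adjacent} if the distance between them is at most $\rho$. A cell is \emph{dense} if it contains at least $ns^d/100=\Theta(\log n)$ points of $\bX$, and \emph{sparse} otherwise.
\end{defn}

The resulting graph of cells has maximum degree at most some integer $\Delta=\Delta(d)$. Cells in the same box or in neighbouring boxes are adjacent, since $2db\le\rho$. A cell has diameter at most $ds\le\rho/(20d)$, so the points in two adjacent cells form a clique of $\sG(\bX;r)$ whenever~\eqref{eq:range} holds.

\begin{defn}
Let $M=2(6d)^d$ and $L=13d(M+1)$. The \emph{window} of a box $B$ is the union of all boxes whose coordinates each differ from those of $B$ by at most $L$. If this window touches exactly $i$ facets of $[0,1]^d$, then $B$ has \emph{type} $i$, and the \emph{load} of $B$ is the total volume of the sparse cells in the window, divided by $2^{-i}\theta\rho^d$.
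\end{defn}

As $n$ is large, no window touches two opposite facets, so $0\le i\le d$. The next lemma contains all the probability in this section.

\begin{lem}\label{lem:load}
A.a.s.\ every box contains $O(\log n)$ points of $\bX$ and has load less than $4/3$, and at most $n^{1/4}$ boxes have load at least $1$.
\end{lem}

\begin{proof}
The number of points in a box is binomial with mean $\Theta(\log n)$, so the first claim follows from Chernoff's bound and a union bound.

Fix a set of cells of total volume $v$, and let $Y$ count the points in them. These cells are all sparse with probability at most
\[
\pr(Y\le nv/100)\le e^{3nv/100}\,\mathbf E\,e^{-3Y}\le e^{3nv/100-(1-e^{-3})nv}\le e^{-0.9nv}.
\]
Put $\alpha_i=2^{d-1-i}/d$. Then $n2^{-i}\theta\rho^d=0.9\,\alpha_i\log n$, and $(d-i)/d\le\alpha_i$ for $0\le i\le d$. There are $O(n^{(d-i)/d})$ boxes of type $i$, and a window contains $O(1)$ sets of cells. So the expected number of boxes of type $i$ with load at least $\tau$ is
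\[
O\big(n^{(d-i)/d-0.81\tau\alpha_i}\big).
\]
This is $O(n^{-0.08\alpha_i})=o(1)$ for $\tau=4/3$, and $O(n^{0.19})$ for $\tau=1$. Now apply Markov's inequality.
\end{proof}

We also need a volume estimate. It plays the part of Penrose's bound~\cite[Proposition~5.15]{Pen03}, and the half-space step in its proof resembles one in~\cite{BBPP17}. Recall the Brunn--Minkowski inequality (see~\cite{Gar02}): nonempty compact sets $F,W\subseteq\real^d$ satisfy $\vol(F+W)^{1/d}\ge\vol(F)^{1/d}+\vol(W)^{1/d}$.

\begin{lem}\label{lem:volume}
Let $F,W\subseteq\real^d$ be nonempty and compact, with $\|z\|\le\rho$ for all $z\in W$. Then $(F+W)\setminus F$ has volume at least $\vol(W)$. If $F$ has diameter greater than $\rho$, then this volume is at least $\frac43\vol(W)$.
\end{lem}

\begin{proof}
Write $f=\vol(F)$ and $w=\vol(W)$. Since $d\ge2$, the Brunn--Minkowski inequality gives
\[
\vol(F+W)-f\ge\big(f^{1/d}+w^{1/d}\big)^d-f\ge w+2\min\{f,w\}.
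\]
This proves the first claim, and also the second unless $f<w/6$.

Suppose that $f<w/6$ and that $x,y\in F$ satisfy $\|y-x\|>\rho$. Take a linear functional $\varphi$ of norm $1$ with $\varphi(y-x)=\|y-x\|$. Replacing $(x,y,\varphi)$ by $(y,x,-\varphi)$ if necessary, we may assume that $W^+=\{z\in W:\varphi(z)\ge0\}$ has volume at least $w/2$. On $x+W$ we have $\varphi\le\varphi(x)+\rho<\varphi(y)$, while on $y+W^+$ we have $\varphi\ge\varphi(y)$. These two subsets of $F+W$ are therefore disjoint, and $\vol(F+W)-f\ge3w/2-w/6=4w/3$.
\end{proof}

Given a component $\Gamma$ of the graph induced by the dense cells, call a cell \emph{ugly}, as in~\cite{BBPP17}, if it is neither in $\Gamma$ nor adjacent to a cell of $\Gamma$. Link two ugly cells if their distance is at most $4\rho$. A \emph{cluster} is the union of the cells in one connected component of this relation.

\begin{lem}\label{lem:clusters}
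If the conclusions of Lemma~\ref{lem:load} hold, then $\Gamma$ can be chosen so that every cluster has diameter at most $\rho$, and at most $n^{1/4}$ boxes contain an ugly cell.
\end{lem}

\begin{proof}
\emph{Choice of $\Gamma$.} Call a box \emph{void} if all its cells are sparse. By the bound on the load, a window contains at most $\frac43\theta\rho^d/b^d\le M$ void boxes. A \emph{$j$-layer} of a window is the set of its boxes with a given $j$th coordinate, and a layer is \emph{clean} if it contains no void box. For each $j$, a window has more than $2M$ $j$-layers, and all but at most $M$ of them are clean.

Let $\cL$ be the set of boxes that lie in a clean layer of some window. We claim that $\cL$ is connected under the neighbour relation. Each layer is connected, and two layers of a window in different directions intersect. As $d\ge2$, the clean layers of any one window therefore have a connected union. Next, take two neighbouring boxes and a direction $j$ in which their coordinates agree. Their windows have the same range of $j$th coordinates, so some value in this range gives a clean $j$-layer in both windows, and these two layers intersect. The claim follows.

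Every box of $\cL$ contains a dense cell, so all the dense cells in boxes of $\cL$ belong to a single component. Let $\Gamma$ be this component. Then no box of $\cL$ contains an ugly cell, and hence
\begin{equation}\label{eq:layers}
\text{for each $j$, at most $M$ of the $j$-layers of any window contain an ugly cell.}
\end{equation}

\emph{Clusters are local.} Let $F$ be a cluster and let $B$ be any box containing a cell of $F$. We claim that the box of every cell of $F$ differs from $B$ by at most $13dM$ in each coordinate. If not, follow a chain of links from a cell in $B$, and stop at the first cell for which this fails, say in coordinate $j$. One link changes each coordinate by at most $4\rho/b+1\le13d$. So the chain stays in the window of $B$ and visits more than $M$ of its $j$-layers, contrary to~\eqref{eq:layers}.

\emph{Clusters are small and few.} Let $B$ have type $i$. By symmetry, assume that the facets touched by its window are $\{z_1=0\},\ldots,\{z_i=0\}$, and put
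\[
W=\{z\in\real^d:\|z\|\le\rho,\ z_1,\ldots,z_i\ge0\},\qquad\text{so that}\qquad\vol(W)=2^{-i}\theta\rho^d .
\]
Since $\rho\le3db$, the last claim shows that $F+W$ lies in the window of $B$. Each point of $(F+W)\setminus F$ thus lies in a cell of the window that is adjacent to a cell of $F$ but is not part of $F$. Such a cell is not ugly, because $F$ is a whole cluster. It is not in $\Gamma$, because it is adjacent to an ugly cell. So it is adjacent to $\Gamma$ without belonging to $\Gamma$, and must be sparse.

By Lemma~\ref{lem:volume}, the load of $B$ is therefore at least $1$, and it is at least $4/3$ if $F$ has diameter greater than $\rho$. Both assertions now follow from the conclusions of Lemma~\ref{lem:load}.
\end{proof}

\begin{lem}\label{lem:partition}
There are constants $C,c>0$, depending only on $d$, such that a.a.s.\ the following holds for every $r$ satisfying~\eqref{eq:range}. The graph $\sG(\bX;r)$ has maximum degree at most $C\log n$, and its vertices can be partitioned into nonempty cliques of two kinds, \emph{islands} and \emph{blocks}, so that:
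\begin{enumerate}
\item the islands contain at most $n^{1/3}$ vertices in total;
\item vertices in different islands are at graph distance at least $4$;
\item there are at least two blocks, and each has at least $c\log n$ vertices;
\item there is a tree $T$ on the set of blocks, of maximum degree at most $\Delta$, such that the union of any two blocks adjacent in $T$ is a clique.
\end{enumerate}
\end{lem}

\begin{proof}
Assume the conclusions of Lemma~\ref{lem:load}, and take $\Gamma$ from Lemma~\ref{lem:clusters}. The degree bound holds because the neighbours of a vertex lie in $O(1)$ boxes. Let the islands be the nonempty vertex sets of the clusters. They are cliques since $\rho\le r$, and they contain $O(n^{1/4}\log n)$ vertices in all. Different clusters are more than $4\rho\ge3r$ apart, which gives property~2.

Take a spanning tree of $\Gamma$, and attach each non-ugly cell outside $\Gamma$ as a leaf to an adjacent cell of $\Gamma$. This gives a tree $T$ on the non-ugly cells, of maximum degree at most $\Delta$. Each cell of $\Gamma$ now divides its points into $\Delta+1$ portions, as equally as possible. It gives one portion to each leaf that was attached to it, and keeps the rest. The block of a non-ugly cell is the set of points that it then owns.

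Every block contains a whole portion, so it has at least $\lfloor ns^d/(100(\Delta+1))\rfloor\ge c\log n$ vertices for a suitable $c$. If two cells are adjacent in $T$, then both their blocks lie in the union of the two cells, which spans a clique. Finally, there are at least two blocks, because the blocks cover at least $n-n^{1/3}$ vertices and each has $O(\log n)$.
\end{proof}

\section{Finding rainbow subgraphs}\label{sec:rainbow}

The next lemma is the only place where we look at the colours. It turns a subgraph that can be found after deleting a few edges at each vertex into one that is rainbow. The first part of the proof is the coupling of~\cite{McD81,FK16}, with a small set $E_0$ of edges protected from deletion.

\begin{lem}\label{lem:colours}
For all $C,\gamma>0$ there is a $K=K(C,\gamma)$ with the following property. Let $G$ be a graph on $n$ vertices with maximum degree at most $C\log n$, let $E_0\subseteq E(G)$, and let $\cH$ be a family of subsets of $E(G)$, each of size at most $n$. Suppose that, for every $D\subseteq E(G)\setminus E_0$ with at most $\gamma\log n$ edges at each vertex, some member of $\cH$ is disjoint from $D$. If the edges of $G$ are coloured independently and uniformly with $q\ge Kn$ colours, then some member of $\cH$ is rainbow with probability at least $1-(1+|E_0|^2)/n$.
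\end{lem}

\begin{proof}
Let $K=\max\{2,\,(C/\gamma)e^{1+2/\gamma}\}$, and list the edges outside $E_0$ as $e_1,\ldots,e_N$. Put each of them into a random set $D$ with probability $1/K$, independently of each other and of the colours. For $0\le j\le N$, let $A_j$ be the event that there is an $H\in\cH$ such that
\[
H\cap\big(E_0\cup\{e_1,\ldots,e_j\}\big)\text{ is rainbow}\qquad\text{and}\qquad H\cap D\cap\{e_{j+1},\ldots,e_N\}=\emptyset .
\]
Our task is to bound $\pr(A_N)$ from below.

We claim that $\pr(A_j)\ge\pr(A_{j-1})$ for $1\le j\le N$. Condition on everything except the colour of $e_j$ and whether $e_j\in D$. Call $H\in\cH$ a \emph{candidate} if it is rainbow on $E_0\cup\{e_1,\ldots,e_{j-1}\}$ and avoids $D\cap\{e_{j+1},\ldots,e_N\}$. If there is no candidate, then both events fail. If some candidate omits $e_j$, then both hold. In the remaining case $A_{j-1}$ holds exactly when $e_j\notin D$, which has probability $1-1/K$. On the other hand, $A_j$ holds whenever the colour of $e_j$ differs from those of the other edges of one fixed candidate, which has probability at least $1-n/q\ge1-1/K$. This proves the claim.

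It remains to consider $A_0$. By hypothesis, it holds if $E_0$ is rainbow and $D$ has at most $\gamma\log n$ edges at each vertex. The first condition fails with probability at most $|E_0|^2/q\le|E_0|^2/n$. With $u=\lceil\gamma\log n\rceil$, the second fails with probability at most
\[
n\Big(\frac{eC\log n}{uK}\Big)^{u}\le n\,e^{-2u/\gamma}\le\frac1n .\qedhere
\]
\end{proof}

\section{Connecting the blocks and the islands}\label{sec:connect}

We build the cycle with a deterministic lemma. It uses Ore's theorem~\cite{Ore63}: in a graph with $h$ vertices and minimum degree at least $(h+1)/2$, any two vertices are the ends of a Hamilton path.

\begin{lem}\label{lem:tour}
Let $t\ge0$ be an integer, and let $\cP$ be a possibly empty family of vertex-disjoint paths in a graph $G'$, each with two distinct ends. Suppose that the vertices of $G'$ other than the interior vertices of these paths are partitioned into two or more blocks, so that:
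\begin{enumerate}
\item each block has at least $(\Delta+1)(2t+3)$ vertices, of which at most two are ends of paths in $\cP$;
\item there is a tree $T$ on the set of blocks, of maximum degree at most $\Delta$, such that for every edge $QQ'$ of $T$, each vertex of $Q\cup Q'$ is adjacent to all but at most $t$ of the other vertices of $Q\cup Q'$.
\end{enumerate}
Then $G'$ has a Hamilton cycle.
\end{lem}

\begin{proof}
Form a multigraph on the set of blocks. For each path in $\cP$, put in an edge (possibly a loop) between the blocks containing its ends. Then root $T$ and work upwards from the leaves, joining each block to its parent by one or two edges so as to make its degree even. The root also ends up with even degree, since the degree sum is even. The multigraph is connected, so it has an Euler tour. Its degrees are at most $2\Delta+2$.

We represent its edges by vertex-disjoint paths of $G'$, whose ends we call \emph{terminals}. The edges that came from $\cP$ are already represented. Represent each remaining edge $QQ'$ in turn by a single edge of $G'$, as follows. So far each of $Q$ and $Q'$ has fewer than $2\Delta+2$ terminals. Pick a vertex of $Q$ that is not a terminal. It has at least $|Q'|-t\ge3(\Delta+1)$ neighbours in $Q'$, so we can join it to one that is not a terminal.

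The Euler tour visits each block $Q$ between $1$ and $\Delta+1$ times. A visit enters at one terminal and leaves at another, and each terminal belongs to exactly one visit. Split $Q$ into parts of size at least $2t+3$, one for each visit, each containing the two terminals of its visit. A part of size $h$ induces a graph of minimum degree at least $h-1-t\ge(h+1)/2$. By Ore's theorem, it has a Hamilton path between its two terminals. Inserting these paths into the tour gives a Hamilton cycle of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ and $c$ from Lemma~\ref{lem:partition}, put $\gamma=c/(4(\Delta+1))$, and take $K=K(C,\gamma)$ from Lemma~\ref{lem:colours}. This $K$ depends only on $d$. With $t=\lfloor\gamma\log n\rfloor$ we have $(\Delta+1)(2t+3)\le c\log n-1$ for large $n$.

The inequalities $\widehat r_{\rm RHC}\ge\widehat r_2$ and $\widehat r_{\rm RPM}\ge\widehat r_1$ always hold. For the reverse ones, let $k\in\{1,2\}$ and $G=\sG(\bX;\widehat r_k)$. By Theorem~\ref{thm:penrose}, \eqref{eq:range} and Lemma~\ref{lem:partition}, a.a.s.\ $G$ is $k$-connected and satisfies the conclusions of Lemma~\ref{lem:partition}. Fix such an $\bX$; the colours remain independent and uniform. By property~2, every edge leaving an island ends in a block, and no block receives edges from two different islands.

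\smallskip\emph{Hamilton cycle} ($k=2$). Let $I$ be an island. If $I$ is a single vertex, then it has two neighbours. Otherwise two disjoint edges leave $I$, since if not, one vertex would meet all edges leaving $I$ (by K\H{o}nig's theorem) and would be a cut vertex. In either case, as $I$ is a clique, there is a path with interior $I$ and two distinct ends in blocks. Choose one such path for each island to form $\cP$. These paths are vertex-disjoint, and each block contains at most two of their ends. Let $E_0$ be the set of their edges, so that $|E_0|\le2n^{1/3}$.

If $D\subseteq E(G)\setminus E_0$ has at most $\gamma\log n$ edges at each vertex, then Lemma~\ref{lem:tour} applies to $G'=G-D$, which is therefore Hamiltonian. By Lemma~\ref{lem:colours}, $G$ has a rainbow Hamilton cycle with probability $1-O(n^{-1/3})$.

\smallskip\emph{Perfect matching} ($k=1$, $n$ even). For each island of odd size, choose one edge leaving it, which exists because $G$ is connected. Pair up the remaining vertices inside each island. This gives a matching $E_0$, with $|E_0|\le n^{1/3}$, that covers all the islands and at most one vertex of each block.

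Let $D$ be as before, and obtain $G'$ from $G-D$ by deleting the vertices covered by $E_0$. By Lemma~\ref{lem:tour} with $\cP=\emptyset$, the graph $G'$ has a Hamilton cycle. This cycle has even length, so its alternate edges together with $E_0$ form a perfect matching of $G-D$. By Lemma~\ref{lem:colours}, $G$ has a rainbow perfect matching with probability $1-O(n^{-1/3})$.
\end{proof}

\section{The case $p=1$}\label{sec:p1}

The assumption $p>1$ entered only through Theorem~\ref{thm:penrose}. Let $\sigma_k(p)$ be the least $r$ for which $\sG(\bX;r)$ is $k$-connected in the $\ell_p$ norm. As in~\cite{BBKMW11,BBPP17}, we compare norms. For $p>1$ we have $\sigma_k(p)\le\sigma_k(1)\le d^{1-1/p}\sigma_k(p)$, and $\theta$ is continuous in $p$. Letting $p\downarrow1$ in Theorem~\ref{thm:penrose}, we find that in the $\ell_1$ norm $r=\sigma_k(1)$ a.a.s.\ satisfies~\eqref{eq:range}. The proof above then applies unchanged to $G=\sG(\bX;\sigma_k(1))$. So for $p=1$, with the same $K$, a.a.s.\ there is a rainbow Hamilton cycle as soon as the graph is $2$-connected, and (for even $n$) a rainbow perfect matching by the time it is connected.

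\section{Open questions}\label{sec:open}

We need $K$ to be large so that the coupling deletes only a small part of each block. With $(1+\eta)n$ colours and $\eta$ small, it would delete most of the edges, and Lemma~\ref{lem:tour} would not apply. Is there a comparably short proof of the theorem of Frieze and P\'erez-Gim\'enez~\cite{FP20}? For exactly $n$ colours (or $n/2$ for matchings), one must also wait until every colour has appeared. Whether this is the only further obstruction is asked in~\cite{BBPP17,FP20}, and to our knowledge it remains open.

\end{document}
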